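\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{asm}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\IM}{\textup{Im\,}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{O_{\prec}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Typical Nodal Counts for the Laplacian of a Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sign patterns of the eigenvectors of the combinatorial Laplacian of the random graph $G(n,p)$ for fixed $p$. Dekel, Lee, and Linial found in simulations that nearly all of these eigenvectors have two nodal domains, that a few at the top of the spectrum can have three, and that for $p=1/2$ the top one has three in a constant fraction of all graphs. We prove these observations and determine the joint limit law of the nodal counts of all eigenvectors. With probability tending to 1, every non-constant eigenvector has two or three nodal domains, and the number of those with three is bounded in probability. There is a phase transition at $p=1/2$: the probability that the $k$-th eigenvector from the top has three domains tends to $(1-p)^{k-1}$ for $p<1/2$, to $2(2+e^2)^{-k}$ for $p=1/2$, and to $0$ for $p>1/2$. The proof rests on a no-gaps delocalization estimate for vertex neighborhoods, which also holds for the eigenvectors that are localized in the sup-norm.

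\medskip

\noindent Key words: nodal domain; graph Laplacian; Erd\H{o}s--R\'enyi graph; no-gaps delocalization; localized eigenvector.
\end{abstract}

\section{Introduction}

Our subject is the combinatorial Laplacian
\be
L=\diag(d_1,\dots,d_n)-A
\ee
of the random graph $G(n,p)$. Here $A$ is the adjacency matrix, each edge is present independently with probability $p$, and $d_x$ is the degree of the vertex $x\in[n]:=\{1,\dots,n\}$. An eigenvector of $L$ divides the graph into \emph{nodal domains}, the maximal connected sets on which it has constant sign. Following Dekel, Lee, and Linial \cite{DLL}, we ask how many nodal domains the eigenvectors of a typical graph have.

For the eigenvectors of $A$ the answer is known. It was shown in \cite{DLL} that the number of domains is bounded, and Arora and Bhaskara \cite{AB} showed that it is exactly two for all but the leading eigenvector. See \cite{NTV,Rud,HR} for refinements and \cite{GMMS} for random regular graphs.

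For $L$, the simulations in \cite[Section 1 and Figure 2]{DLL} gave a different picture. They indicated that all non-constant eigenvectors have two nodal domains, except for a few belonging to the largest eigenvalues, which can have three. They also indicated that for $p=1/2$ the top eigenvector has three domains in a constant fraction of the graphs. To our knowledge, none of this has been proved. We prove it here and find that the fraction is asymptotically
\be
\frac{2}{2+e^2}=0.2130\ldots
\ee

\subsection{Two Nodal Domains}

The known proofs for $A$ use that all entries of all unit eigenvectors are small. This is false for $L$. The degrees fluctuate on the same scale $\sqrt n$ as the spectrum of the centered adjacency matrix, the limiting spectral distribution has unbounded support \cite{BDJ,DJ}, and the top eigenvectors concentrate on single vertices. Huang and Landon \cite{HL} proved a local law and bulk universality for $L$. The extreme eigenvalues of the analogous Gaussian model were studied in \cite{CLO}. Christoffersen, Luh, O'Rourke, and Shearer \cite{CLOS} proved that the spectrum of $L$ is simple and obtained a form of no-gaps delocalization. These works do not determine the signs of the eigenvectors.

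We take our starting point from Teufel, Tumulka, and Vogel \cite{TTV}. They needed every eigenvector of a Hamiltonian $H_0+V$, with $H_0$ deterministic and $V$ random, to have weight in each of several given coordinate subspaces. Sup-norm bounds were of little use for this, and they relied instead on the \emph{no-gaps delocalization} of Rudelson and Vershynin \cite{RV16}. That property comes from the invertibility of rectangular submatrices and survives the addition of $H_0$.

In our problem, the degree matrix plays the role of $H_0$, and the neighborhoods of the vertices play the role of the coordinate subspaces. We cannot apply the theorems of \cite{RV16,TTV} directly, because the diagonal of $L$ is a function of the other entries. We therefore prove the version we need (Theorem~\ref{thm: no gaps}). It says that the positive and the negative part of an eigenvector both have substantial weight in the neighborhood of every vertex at which the eigenvector is not unusually large. Rectangular submatrices also enter the argument for $A$ in \cite{DLL}, and no-gaps delocalization was applied to the nodal domains of $A$ in \cite{Rud,HR}.

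Theorem~\ref{thm: no gaps} produces two large nodal domains that contain all nonzero entries except possibly the unusually large ones, which we call peaks. It remains to decide, for every peak of every eigenvector, whether it has a neighbor of its own sign in one of the two large domains.

\subsection{The Third Nodal Domain}

The following heuristic explains the answer; it is made rigorous in Section~\ref{sec: top}. Let $g_x$ be the standardized degree of $x$. The $k$-th eigenvector $v$ from the top has its peak at the vertex $x$ of $k$-th largest degree. (For the adjacency matrix of sparse graphs, localization near vertices of large degree was established in \cite{ADK}.) At a neighbor $y$ of $x$,
\be
\frac{v_y}{v_x}\approx\frac{Z_{xy}-\sqrt{(1-p)/p}}{\sqrt n\,(g_x-g_y)}\,,
\ee
where $Z_{xy}$ is nearly a centered Gaussian with variance $1/(g_x^2-4)$.

Thus a neighbor can share the sign of $v_x$ for two reasons: its degree is larger than that of $x$, or $Z_{xy}$ is exceptionally large. Since $g_x^2\approx2\log n$, the maximum of $Z_{xy}$ over all neighbors is close to 1. This has to be compared with $\sqrt{(1-p)/p}$, so the value $p=1/2$ used in the simulations of \cite{DLL} is exactly the critical one. The $4$ in the variance is the source of the constant $e^2$.

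\subsection{Contents}

Section~\ref{sec: prior} fixes the notation and lists the known results that we use. Section~\ref{sec: main} states the main results. In Section~\ref{sec: no gaps} we prove the no-gaps estimate and treat all eigenvectors outside the upper tail of the spectrum. Section~\ref{sec: upper} treats the upper tail up to its last $n^\varepsilon$ or so eigenvalues. In Section~\ref{sec: top} we analyze these and complete the proof. Appendix~\ref{app: degrees} contains estimates on the degree sequence.

\section{Prior Results}\label{sec: prior}

\begin{defn}\textbf{Nodal domains.}\\
A \emph{strong} (respectively \emph{weak}) nodal domain of $v\in\RRR^n$ is a maximal connected set of vertices in which $v_xv_y>0$ (respectively $v_xv_y\ge0$) for all $x,y$. We say that $v$ \emph{has $\nu$ nodal domains} if it has exactly $\nu$ strong and exactly $\nu$ weak ones.
\end{defn}

\begin{defn}\textbf{Probability conventions.}\\
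An event holds \emph{with high probability} (w.h.p.) if its probability tends to 1. It holds \emph{with overwhelming probability} (w.o.p.) if its probability is $1-O(n^{-D})$ for every $D$. For quantities $X$ and $Y\geq0$ that may depend on parameters, we write $X\prec Y$ or $X=\Op(Y)$ if, for every $\tau>0$, w.o.p.\ $|X|\le n^\tau Y$ simultaneously for all parameter values.
\end{defn}

Polynomially many parameter values are handled by a union bound. Our continuous parameters range over polynomially bounded sets and, unless we say otherwise, enter with polynomially bounded Lipschitz constants. They are handled by a fine grid without further mention.

We allow $p$ to depend on $n$, so as to cover the critical window.

\begin{asm}\label{asm: p}
As $n\to\infty$, $p\to p_*\in(0,1)$ and $(p-\frac12)\log n\to\theta\in[-\infty,\infty]$.
\end{asm}

Every fixed $p\in(0,1)$ satisfies this assumption, which is in force throughout. The constants $c,C>0$ may depend on $p_*$ and change from line to line. Put $q=1-p$ and
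\be
\xi_{ij}=\frac{A_{ij}-p}{\sqrt{pq}}\ \ (i\ne j),\quad \xi_{ii}=0,\quad W=\frac{\xi}{\sqrt n},\quad g_i=\sum_jW_{ij},\quad H=\diag(g)-W.
\ee
Then $H\one=0$ and $L=\sqrt{npq}\,H+p(nI-\one\one^T)$. Hence $L$ and $H$ have the same eigenvectors in $\one^\perp$, in the same order. If $v\perp\one$ and $Hv=\lambda v$, then
\be\label{eq: eigen}
(Wv)_x=(g_x-\lambda)v_x,\qquad \sum_{y\sim x}v_y=\bigl(\sqrt{npq}\,(g_x-\lambda)-p\bigr)v_x .
\ee
We write $\|\cdot\|$ for the Euclidean and the operator norm, $\varphi$ for the standard Gaussian density, and $\Psi(t)=\int_t^\infty\varphi$.

\begin{thm}[Known estimates]\label{thm: tools}
Let $X=(X_j)$ have independent centered entries of variance 1, and let the vector $b$ and the matrix $B$ be deterministic.
\begin{enumerate}
\item[(a)] (Hoeffding and Hanson--Wright inequalities; see \cite{RV13}.) If the $X_j$ are uniformly subgaussian, then for $t>0$
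\begin{align}
\PPP\bigl(|\langle b,X\rangle|>t\|b\|\bigr)&\le2e^{-ct^2},\\
\PPP\bigl(|X^TBX-\tr B|>t\bigr)&\le2\exp\bigl(-c\min\{t^2/\|B\|_{\rm HS}^2,\,t/\|B\|\}\bigr).
\end{align}
\item[(b)] (Cram\'er, Feller \cite{Feller}.) If the $X_j$ are uniformly bounded, $\|b\|=1$, and $\|b\|_\infty\le n^{-1/4}$, then, uniformly for $0\le t\le\log n$,
\be\label{eq: cramer}
\PPP(\langle b,X\rangle>t)=(1+o(1))\Psi(t).
\ee
\item[(c)] (\cite{FK}; see \cite[Theorem 2.1]{DLL}.) W.o.p.\ $\|W\|\le3$.
\end{enumerate}
\end{thm}

Let $X$ be as in (b), let $b,b'$ be unit vectors with entries at most $n^{-1/3}$ in absolute value and $\langle b,b'\rangle=o(1)$, and let $1\le t,t'\le C\sqrt{\log n}$. Applying \eqref{eq: cramer} to the direction of $tb+t'b'$ gives
\be\label{eq: two}
\PPP\bigl(\langle b,X\rangle>t,\ \langle b',X\rangle>t'\bigr)\le n^{o(1)}e^{-(t^2+t'^2)/2}.
\ee

The next lemma collects facts of a classical kind \cite{Bol}. Appendix~\ref{app: degrees} proves them in the form stated. For $\alpha\in(0,1)$ let $t_\alpha=\sqrt{2(1-\alpha)\log n}$, so that $ne^{-t_\alpha^2/2}=n^\alpha$.

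\begin{lemma}[Degree sequence]\label{lem: degrees}
Fix $\alpha\in(0,1)$ and $\varepsilon\in(0,\frac1{100}]$.
\begin{enumerate}
\item[(a)] W.o.p.\ $\max_j|g_j|\le\log n$. For a deterministic Lipschitz function $\phi$,
\be
\frac1n\sum_j\phi(g_j)-\int\phi\varphi\prec n^{-1/2}\,{\rm Lip}(\phi).
\ee
\item[(b)] For $t\ge0$ and $n^{-1/2}\le\delta\le1$,
\be
\#\{j:t\le g_j\le t+\delta\}\prec1+\delta ne^{-t^2/2},\qquad \#\{j:g_j\ge t\}\prec1+ne^{-t^2/2}.
\ee
\item[(c)] W.h.p.\ $\#\{j:g_j>t\}\ge n^{1-o(1)}e^{-t^2/2}$ for all $0\le t\le t_\alpha$.
\item[(d)] W.h.p.\ $|g_i-g_j|\ge n^{-5\varepsilon}$ for all $i\ne j$ with $g_i,g_j>t_{2\varepsilon}$.
\end{enumerate}
\end{lemma}

In particular, w.o.p.\ the spectrum of $H$ lies in $[-2\log n,2\log n]$.

We remove a set $S$ of vertices in two different ways. The matrix $H^{(S)}=H_{S^cS^c}$ is the usual minor. A superscript $[S]$ means that a quantity is computed from the graph with $S$ deleted:
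\be
g^{[S]}_j=\sum_{i\notin S}W_{ij},\qquad H^{[S]}=\diag(g^{[S]})-W_{S^cS^c}.
\ee
Only the second kind is independent of the edges at $S$. If $|S|$ is bounded, then $\|H^{(S)}-H^{[S]}\|=O(n^{-1/2})$. Next to such matrices, $W_x$ and $\xi_x$ denote the $x$-th columns of $W$ and $\xi$, restricted to $S^c$.

\section{Main Results}\label{sec: main}

\subsection{Nodal Counts}

Let $\mu_1\ge\dots\ge\mu_n=0$ be the eigenvalues of $L$, and let $x_1,\dots,x_n$ be the vertices in order of decreasing degree. Let $\mathcal K_n$ be the set of $k$ for which $\mu_k$ has an eigenvector with more than two strong nodal domains.

To describe the limit, let $\Gamma_1<\Gamma_2<\dots$ be the points of a Poisson process of intensity 1 on $(0,\infty)$. Given these points, form a set $\mathcal K\subset\{1,2,\dots\}$ by including each $k$ independently with probability
\be\label{eq: limit}
(1-p_*)^{k-1}e^{-\beta\Gamma_k},\qquad \beta:=\tfrac12e^{2+4\theta}\in[0,\infty].
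\ee
This set is almost surely finite.

\begin{thm}[Nodal counts of all eigenvectors]\label{thm: main}
Let Assumption~\ref{asm: p} hold.
\begin{enumerate}
\item[(a)] W.h.p.\ every eigenvector $v\perp\one$ of $L$ has two or three nodal domains. If it has three, then it belongs to a simple eigenvalue $\mu_k$, and one of its domains is $\{x_k\}$.
\item[(b)] $\PPP(\mathcal K_n=B)\to\PPP(\mathcal K=B)$ for every finite set $B$.
\item[(c)] If $\theta=-\infty$, then w.h.p.\ $\mathcal K_n$ consists exactly of those $k$ for which $x_k$ has no neighbor of larger degree.
\end{enumerate}
\end{thm}

Since $\EEE e^{-\beta\Gamma_k}=(1+\beta)^{-k}$, we obtain:

\begin{cor}[Phase transition]
For fixed $p\in(0,1)$ and $k\ge1$,
\be
\lim_{n\to\infty}\PPP(k\in\mathcal K_n)=
\begin{cases}(1-p)^{k-1}&\text{if }p<1/2,\\ 2\,(2+e^2)^{-k}&\text{if }p=1/2,\\ 0&\text{if }p>1/2.\end{cases}
\ee
For $p>1/2$, w.h.p.\ every eigenvector $v\perp\one$ has two nodal domains.
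\end{cor}

\begin{rmk}
The expansion behind \eqref{eq: limit} is in powers of $1/\sqrt{\log n}$, so we do not expect close numerical agreement with simulations of moderate size. We make no claim about sparse graphs with $p\to0$.
\end{rmk}

\subsection{No-Gaps Delocalization}

We call $x$ a \emph{peak} of the unit vector $v$ if $|v_x|>(\log n)^{-6}$. We write $v^\pm=\max\{\pm v,0\}$ for the positive and negative part of $v$.

\begin{thm}[No gaps on neighborhoods]\label{thm: no gaps}
W.o.p.\ the following holds for every unit eigenvector $v\perp\one$ of $L$ and every vertex $x$ that is not a peak of $v$:
\be
\sum_{y\sim x}v_y^+\ge\frac{c\sqrt n}{\log n},\qquad \sum_{y\sim x}v_y^-\ge\frac{c\sqrt n}{\log n}.
\ee
In particular, $x$ has at least $c^2n/\log^2n$ neighbors of each strict sign.
\end{thm}

\section{No-Gaps Delocalization for the Laplacian}\label{sec: no gaps}

\subsection{A Weak Local Law}

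We need only crude spectral information, but we need it at unbounded energies. We derive it by the usual Schur complement argument; see \cite{HL} for much finer results in the bulk. Put $\Lambda=\sqrt{(\log n)/50}$.

\begin{prop}\label{prop: local}
W.o.p.\ the following statements hold.
\begin{enumerate}
\item[(a)] Every interval of length $\gamma\ge n^{-1/20}$ contains at most $Cn\gamma$ eigenvalues of $H$.
\item[(b)] If $x$ is a peak of a unit eigenvector of $H$ with eigenvalue $\lambda$, then
\be\label{eq: peak}
|\lambda|\ge\Lambda\quad\text{and}\quad g_x=\lambda-\frac{1+o(1)}{\lambda}.
\ee
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta=n^{-1/20}$, $z=E+i\eta$ with $|E|\le2\log n$, $G=(H-z)^{-1}$, and $m=\frac1n\tr G$. By Schur's formula,
\be
G_{xx}=\frac1{g_x-z-\Sigma_x},\qquad\Sigma_x=W_x^T(H^{(x)}-z)^{-1}W_x .
\ee
Replacing $H^{(x)}$ by $H^{[x]}$ changes the resolvent by $O(n^{-1/2}\eta^{-2})$ in norm. The Hanson--Wright inequality and eigenvalue interlacing then give $\Sigma_x=m+\Op(n^{-1/2}\eta^{-2})$. With $w=z+m$, it follows that $G_{xx}=(g_x-w)^{-1}+\Op(n^{-1/2}\eta^{-4})$. Averaging over $x$ and using Lemma~\ref{lem: degrees}(a), we find
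\be\label{eq: sce}
m=m_\varphi(w)+\Op(n^{-3/10}),\qquad \Sigma_x=m_\varphi(w)+\Op(n^{-3/10}),
\ee
where $m_\varphi(w)=\int\varphi(t)(t-w)^{-1}dt$.

In the upper half plane, $m_\varphi$ is bounded and $w\,m_\varphi(w)\to-1$ as $|w|\to\infty$. So $|m|\le C$. This proves (a), because $[E-\eta,E+\eta]$ contains at most $2n\eta\,\IM m$ eigenvalues. It also shows that $w=E+O(1)$. Restricting the integral for $\IM m_\varphi(w)$ to $|t-\textup{Re}\,w|\le\IM w$, we get $\IM m_\varphi(w)\ge ce^{-E^2}$.

Now take $E=\lambda$. The spectral theorem gives $v_x^2\le\eta|G_{xx}|$, so a peak satisfies
\be
|g_x-z-\Sigma_x|\le\eta\log^{12}n.
\ee
By \eqref{eq: sce}, the imaginary part of this inequality yields $ce^{-\lambda^2}\le2\eta\log^{12}n$, and hence $|\lambda|\ge\Lambda$. Therefore $m_\varphi(w)=-(1+o(1))/\lambda$, and the real part yields the formula for $g_x$.
\end{proof}

\subsection{Proof of the No-Gaps Estimate}

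\begin{proof}[Proof of Theorem~\ref{thm: no gaps}]
We first use a rectangular block of $W$, as in \cite{DLL,RV16}, to bound $\|v\|_1$ from below. Then we show that each neighborhood receives its share of this weight.

\medskip\noindent\underline{Step 1 (rectangular blocks)}:
We claim that there are constants $c_0,\delta\in(0,\frac12)$ such that w.o.p.
\be\label{eq: block}
\|W_{S^cS}\,u\|_1\ge c_0\sqrt n\,\|u\|\quad\text{for all $S$ with }|S|=\lfloor\delta n\rfloor\text{ and all }u\in\RRR^S.
\ee
Fix $S$ and a unit vector $u$. The entries of $\sqrt n\,W_{S^cS}u$ are independent, with variance 1 and bounded fourth moments. By the Paley--Zygmund inequality, each has absolute value at least $\frac12$ with probability at least $c$. By Chernoff's bound, $\|W_{S^cS}u\|_1\ge2c_0\sqrt n$ with probability at least $1-e^{-c_1n}$, where $c_0$ and $c_1$ do not depend on $\delta$. For small $\delta$, there are at most $e^{c_1n/2}$ pairs $(S,u)$ with $u$ in a $(c_0/3)$-net of the unit sphere of $\RRR^S$. A union bound and $\|W\|\le3$ give \eqref{eq: block}.

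Let $v$ be a unit eigenvector, and let $S$ index its $\lfloor\delta n\rfloor$ largest entries in absolute value. If $\|v_{S^c}\|\ge c_0/12$, then
\be
\|v\|_1\ge\|v_{S^c}\|^2/\|v_{S^c}\|_\infty\ge c\sqrt n.
\ee
Otherwise $\|v_S\|\ge\frac12$, and \eqref{eq: block} gives
\be
\|Wv\|_1\ge\tfrac12c_0\sqrt n-3\sqrt n\,\|v_{S^c}\|\ge\tfrac14c_0\sqrt n,
\ee
while $\|Wv\|_1\le3\|v\|_1\log n$ by \eqref{eq: eigen}. Since $v\perp\one$, we have in both cases
\be\label{eq: l1}
\|v^+\|_1=\|v^-\|_1\ge c\sqrt n/\log n.
\ee

\medskip\noindent\underline{Step 2 (neighborhoods)}:
Let $\gamma=(\log n)^{-4}$. For $E\in\gamma\mathbb Z$ with $|E|\le3\log n$, let $P$ be the spectral projection of $H^{[x]}$ for the interval $[E-2\gamma,E+2\gamma]$. It is independent of $W_x$. By Proposition~\ref{prop: local}(a) and interlacing, w.o.p.\ its rank is at most $Cn\gamma$. In that case the unit ball of its range has a $(1/n)$-net with at most $e^{Cn\gamma\log n}$ elements. Hoeffding's inequality and a union bound show that w.o.p., for all $x$ and $E$,
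\be\label{eq: net}
|\langle W_x,u^\pm\rangle|\le C\sqrt{\gamma\log n}\quad\text{for all }u=Pu\text{ with }\|u\|\le1.
\ee

Suppose that $x$ is not a peak of $v$, and let $v'$ be $v$ with the entry $x$ deleted. Then $(H^{(x)}-\lambda)v'=v_xW_x$, so $\|(H^{[x]}-\lambda)v'\|\le C(\log n)^{-6}$. Choosing $E$ with $|E-\lambda|\le\gamma$, we get $\|v'-Pv'\|\le C(\log n)^{-2}$. The maps $u\mapsto u^\pm$ are 1-Lipschitz, so \eqref{eq: net} gives $|\langle W_x,(v')^\pm\rangle|\le C(\log n)^{-3/2}$. With \eqref{eq: l1},
\be
\sum_{y\sim x}v_y^\pm=p\|(v')^\pm\|_1+\sqrt{npq}\,\langle W_x,(v')^\pm\rangle\ge\frac{c\sqrt n}{\log n}.
\ee
The bound on the number of neighbors follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Reduction to the Peaks}

We call a peak $x$ of $v$ \emph{attached} if it has a neighbor $y$ that is not a peak and satisfies $v_xv_y>0$. We call it \emph{isolated} if $v_xv_y<0$ for all its neighbors $y$.

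\begin{cor}\label{cor: reduction}
W.o.p.\ the following holds for every unit eigenvector $v\perp\one$ of $H$, with eigenvalue $\lambda$.
\begin{enumerate}
\item[(a)] If all peaks of $v$ are attached, then $v$ has two nodal domains.
\item[(b)] If $v$ has exactly one peak $x$ and it is isolated, then $v$ has three nodal domains, one of which is $\{x\}$.
\item[(c)] If $\lambda<\Lambda$, then all peaks of $v$ are attached.
\end{enumerate}
\end{cor}

\begin{proof}
W.o.p.\ any two disjoint sets of at least $\sqrt n$ vertices are joined by an edge, since this fails with probability at most $n^{2\lceil\sqrt n\rceil}q^n$. By Theorem~\ref{thm: no gaps}, a component of $\{v>0\}$ that contains a non-peak has more than $\sqrt n$ vertices. There are at most $\log^{12}n$ peaks, so such a component exists, and it is unique. The same holds for $\{v<0\}$. A vertex with $v_x=0$ is not a peak and is therefore adjacent to both large components. This proves (a) and (b).

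For (c), let $x$ be a peak, say with $v_x>0$. By \eqref{eq: peak}, $\lambda\le-\Lambda$ and $g_x-\lambda\ge c/\log n$. By \eqref{eq: eigen}, $\sum_{y\sim x}v_y\ge n^{1/2-o(1)}$. The peaks contribute at most $\log^6n$ to this sum, so some other neighbor is positive.
\end{proof}

\section{Peaks in the Upper Tail of the Spectrum}\label{sec: upper}

\subsection{A Truncated Resolvent}

We write the eigenvalue equation in Birman--Schwinger form. For $\Lambda\le\lambda\le2\log n$, define
\begin{gather}
T=\{j:g_j>\lambda-10\},\qquad V_j=(g_j-\lambda+10)^+,\qquad b_j=\max\{\lambda-g_j,10\},\\
R=R(\lambda)=(\lambda-H+V)^{-1}=(\diag(b)+W)^{-1},
\end{gather}
where $V=\diag(V_j)$. On the event $\|W\|\le3$ we have $0<R\le\frac17$, and
\be\label{eq: BS}
Hv=\lambda v\quad\Longleftrightarrow\quad v=RVv.
\ee
Let $R^{(S)}$ be the inverse of the $S^c\times S^c$ minor of $R^{-1}$, and let $R^{[S]}$ be defined like $R$, with $g^{[S]}$ and $W_{S^cS^c}$ in place of $g$ and $W$. We set $R^{[S]}=0$ if $\|W_{S^cS^c}\|>3$. Finally, put
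\be
\varrho=\tfrac1n\tr R\in(0,\tfrac17],\qquad r=\frac1{10-\varrho},\qquad\omega=\lambda-\varrho,\qquad\kappa=1+ne^{-\lambda^2/2}.
\ee
Each $b_j$ is nondecreasing in $\lambda$, so $\omega$ is strictly increasing in $\lambda$. We have $\kappa\le2n^{0.99}$. Shifting $\lambda$ by a constant changes $\kappa$ by a factor $n^{o(1)}$, so Lemma~\ref{lem: degrees}(b) gives
\be\label{eq: sizeT}
|T|\le\#\{j:g_j>\lambda-11\}\prec\kappa.
\ee

\begin{lemma}\label{lem: R}
The following estimates hold for $\Lambda\le\lambda\le2\log n$.
\begin{enumerate}
\item[(a)] For sets $S$ of any fixed size and distinct $x,y\in S$,
\begin{align}
(b_x-\varrho)R_{xx}&=1+\Op(n^{-1/2}),\label{eq: Rxx}\\
(b_x-\varrho)(b_y-\varrho)R_{xy}&=W_x^TR^{[S]}W_y-W_{xy}+\Op(n^{-1}+\kappa n^{-3/2}).\label{eq: Rxy}
\end{align}
In particular, $R_{xy}\prec n^{-1/2}$.
\item[(b)] $\|R_{TT}-rI\|\prec\sqrt{\kappa/n}$.
\item[(c)] Let $f_y=\min\{(g_y-\lambda-1)^+,1\}$, $F=\sum_yf_y$, and $a^x_y=A_{xy}f_y$. For all $x\in[n]$ and $j\in T$,
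\be
(Ra^x)_j=ra^x_j-\delta_{jx}\,r^2\sqrt{pq/n}\,F+\Op\bigl(\sqrt{\kappa/n}\bigr).
\ee
\end{enumerate}
\end{lemma}

\begin{proof}
We use Schur's formula
\be\label{eq: schur}
(R_{SS})^{-1}=\diag(b)_{SS}+W_{SS}-W_{SS^c}R^{(S)}W_{S^cS}.
\ee
We also use that $R$ and $R^{(S)}$, extended by zeros, differ by a matrix of rank at most $|S|$. Hence their traces differ by $O(|S|)$.

(a) Let $\Delta=\diag(b_j^{[S]}-b_j)_{j\notin S}$. Then $\|\Delta\|=O(n^{-1/2})$, and in operator norm
\be
R^{(S)}=R^{[S]}+R^{[S]}\Delta R^{[S]}+O(n^{-1}).
\ee
By the Hanson--Wright inequality, the diagonal entries of \eqref{eq: schur} equal $b_x-\varrho+\Op(n^{-1/2})$.

For the off-diagonal entries, let $u=R^{[S]}W_x$ and $u'=R^{[S]}W_y$. Hoeffding's inequality shows that $\|u\|_\infty$, $\|u'\|_\infty$, and $W_x^TR^{[S]}W_y$ are all $\Op(n^{-1/2})$. If $g_j\le\lambda-11$, then $\Delta_{jj}=\sum_{s\in S}W_{sj}$. By \eqref{eq: sizeT},
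\be
u^T\Delta u'=\sum_{s\in S}\sum_{j\notin S}u_jW_{sj}u_j'+\Op(\kappa n^{-3/2}).
\ee
For $s\ne y$, the inner sum is the inner product of $W_y$ with the vector $R^{[S]}(u_jW_{sj})_j$. This vector is independent of $W_y$ and has norm $O(n^{-1/2})$, so the sum is $\Op(n^{-1})$. For $s=y$, the same argument applies with $x$ and $y$ exchanged. Thus the $(x,y)$ entry of \eqref{eq: schur} is the negative of the right-hand side of \eqref{eq: Rxy}. Inverting \eqref{eq: schur} to first order around $\diag(b_x-\varrho)$ proves (a).

(b) Fix a set $S$ with $1\le|S|\le n^{0.995}$ and a unit vector $u\in\RRR^S$. The vector $\sqrt n\,W_{S^cS}u$ is independent of $R^{[S]}$, and its entries are independent, centered, uniformly subgaussian, and of variance 1. By Theorem~\ref{thm: tools}(a), for $0<t\le1$,
\be
\Bigl|u^T\Bigl(W_{SS}-W_{SS^c}R^{[S]}W_{S^cS}+\tfrac1n(\tr R^{[S]})I\Bigr)u\Bigr|\le t
\ee
with probability at least $1-4e^{-cnt^2}$. We take a union bound over the at most $n^{s}$ sets of each size $s$ and over a $\frac14$-net of at most $9^{s}$ vectors. It shows that the matrix in parentheses has norm $\Op(\sqrt{|S|/n})$ simultaneously for all such $S$, and hence for $S=T$.

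To pass from $R^{[T]}$ to $R^{(T)}$, we need
\be\label{eq: gT}
\max_j\Bigl|\sum_{i\in T}W_{ij}\Bigr|\prec\sqrt{\kappa/n}.
\ee
The sum equals $\sum_{i\ne j}W_{ij}1\{g_i^{[j]}+W_{ij}>\lambda-10\}$. Given the graph with $j$ deleted, its terms are independent and $O(n^{-1/2})$. Only $\Op(\kappa)$ of them can be nonzero. A term has mean zero unless $|g_i^{[j]}-\lambda+10|\le Cn^{-1/2}$, which by Lemma~\ref{lem: degrees}(b) happens for $\Op(1+\kappa n^{-1/2})$ indices. Hoeffding's inequality gives \eqref{eq: gT}. It holds for all $\lambda$ at once, because $T$ depends on $\lambda$ only through an integer threshold for the degree.

Thus $\|R^{(T)}-R^{[T]}\|\prec\sqrt{\kappa/n}$. Since $b_j=10$ on $T$, \eqref{eq: schur} gives $\|(R_{TT})^{-1}-(10-\varrho)I\|\prec\sqrt{\kappa/n}$, which proves (b).

(c) We have $(Ra^x)_j=R_{jj}\bigl(a_j^x-W_j^TR^{(j)}a^x\bigr)$, where the last $a^x$ is restricted to $[n]\setminus\{j\}$, and $R_{jj}=r+\Op(n^{-1/2})$ by (a). By \eqref{eq: sizeT}, replacing $R^{(j)}$ by $R^{[j]}$ and $f$ by $f^{[j]}$ changes $W_j^TR^{(j)}a^x$ by $\Op(\sqrt{\kappa/n})$.

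If $j\ne x$, the resulting expression is the inner product of $W_j$ with an independent vector of norm $\Op(\sqrt\kappa)$. So it is $\Op(\sqrt{\kappa/n})$.

If $j=x$, write $A_{xy}=p+\sqrt{npq}\,W_{xy}$. The term containing $p$ is bounded in the same way. By the Hanson--Wright inequality, the other term is
\be
\sqrt{npq}\;W_x^TR^{[x]}\diag(f^{[x]})W_x=\sqrt{pq/n}\sum_{y\ne x}R^{[x]}_{yy}f_y^{[x]}+\Op\bigl(\sqrt{\kappa/n}\bigr).
\ee
Only $y\in T$ contribute. For these, (a) and $R^{(x)}_{yy}=R_{yy}-R_{xy}^2/R_{xx}$ give $R_{yy}^{[x]}=r+\Op(n^{-1/2})$. Hence the sum over $y$ equals $rF+\Op(1+\kappa n^{-1/2})$, and (c) follows.
\end{proof}

For $j\in T$ we have $1-rV_j=r(\omega-g_j)$. So \eqref{eq: BS} and Lemma~\ref{lem: R}(b) show that every unit eigenvector with eigenvalue $\lambda\ge\Lambda$ satisfies
\be\label{eq: resonance}
\sum_{j\in T}(g_j-\omega)^2v_j^2\prec\frac\kappa n.
\ee

\subsection{Neighbors of Larger Degree}

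From now on we fix $\varepsilon=(1-p_*)/100$. The next argument allows an eigenvector to have many peaks. We find a neighbor of the right sign by averaging over the neighbors of larger degree.

\begin{prop}\label{prop: middle}
W.h.p.\ every peak of every unit eigenvector of $H$ with eigenvalue $\lambda\in[\Lambda,t_\varepsilon]$ is attached.
\end{prop}

\begin{proof}
Here $n^\varepsilon\le\kappa\le2n^{0.99}$. Let $\delta=(\kappa/n)^{1/3}$. By Lemma~\ref{lem: degrees}(b), the number of $j$ with $|g_j-\omega|\le\delta$ is $\Op(1+\delta\kappa)$. For the other $j\in T$ we use \eqref{eq: resonance}. By the Cauchy--Schwarz inequality,
\be\label{eq: vT}
\|v_T\|_1\prec\sqrt{1+\delta\kappa}+\frac{\sqrt\kappa}{\delta}\sqrt{\frac\kappa n}\le1+2\sqrt\kappa\Bigl(\frac\kappa n\Bigr)^{1/6}\le n^{-c}\sqrt\kappa.
\ee

Let $x$ be a peak, say with $v_x>0$. By \eqref{eq: peak}, $x\in T$ and $V_x\ge9$. By \eqref{eq: BS},
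\be
\langle a^x,v\rangle=\sum_{j\in T}(Ra^x)_jV_jv_j.
\ee
We insert Lemma~\ref{lem: R}(c), note that $a^x$ is supported in $T$, and use $1-rV_j=r(\omega-g_j)$. This gives
\be\label{eq: average}
\sum_{y\sim x}f_y(g_y-\omega)v_y=rV_xv_x\sqrt{pq/n}\,F+\Op\bigl(\sqrt{\kappa/n}\,\|v_T\|_1\bigr).
\ee
By Lemma~\ref{lem: degrees}(c) with $\alpha=\varepsilon/2$, we have $F\ge\#\{y:g_y>\lambda+2\}\ge\kappa n^{-o(1)}$. So the main term in \eqref{eq: average} is at least $\kappa n^{-1/2-o(1)}$. By \eqref{eq: vT}, the error is $\Op(\kappa n^{-1/2-c})$.

The left-hand side of \eqref{eq: average} is therefore positive. Its weights $f_y(g_y-\omega)$ are nonnegative and vanish unless $g_y>\lambda+1$. Hence some neighbor $y$ has $v_y>0$ and $g_y>\lambda+1$. By \eqref{eq: peak}, this $y$ is not a peak.
\end{proof}

\section{The Largest Eigenvalues and the Proof of the Main Theorem}\label{sec: top}

Let $U=\{j:g_j>t_{2\varepsilon}\}$. By Lemma~\ref{lem: degrees}, w.h.p.
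\be\label{eq: U}
|U|\le n^{3\varepsilon}\quad\text{and}\quad|g_i-g_j|\ge n^{-5\varepsilon}\text{ for all distinct }i,j\in U.
\ee
Note that $t_\varepsilon-t_{2\varepsilon}\to\infty$.

\subsection{The Fluctuating Term}

For $y\ne x$ let $Z_{xy}(\lambda)=\sqrt n\,W_x^TR^{[\{x,y\}]}(\lambda)W_y$. For $x\in U$ we put
\be
\lambda_x=g_x+\frac1{g_x},\qquad s_x=\sqrt{g_x^2-4},\qquad Z_{xy}=Z_{xy}(\lambda_x).
\ee

\begin{lemma}\label{lem: Z}
\begin{enumerate}
\item[(a)] Let $S$ range over the sets of a fixed size, and put $h_x=R^{[S]}(\lambda_x)W_x$ for $x\in S\cap U$. For $y\in S\setminus\{x\}$ and $x'\in(S\cap U)\setminus\{x\}$, the quantities
\be\label{eq: four}
Z_{xy}-\langle h_x,\xi_y\rangle,\qquad\|h_x\|_\infty,\qquad\langle h_x,h_{x'}\rangle,\qquad n^{-1/2}\langle h_x,\one\rangle
\ee
are $\Op(n^{-1/2})$. Moreover, w.o.p.\ $\|h_x\|^{-2}=s_x^2+o(1)$.
\item[(b)] W.h.p., for all $x\ne y$ and all $\lambda,\lambda'\in[t_{2\varepsilon},2\log n]$,
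\be
|Z_{xy}(\lambda)-Z_{xy}(\lambda')|\le\frac{C|\lambda-\lambda'|}{\sqrt{\log n}}+n^{-1/5}.
\ee
\item[(c)] W.h.p.\ $Z_{xy}\le\frac12\sqrt{q/p}$ for all distinct $x,y\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
All estimates below hold simultaneously for $\lambda,\lambda'\in[t_{2\varepsilon},2\log n]$, so we may substitute $\lambda_x$ and $\lambda_{x'}$. In this range $\kappa\le2n^{2\varepsilon}$.

We first compute two traces. We have $R=(\lambda-\tilde H)^{-1}$ with $\tilde H=\diag(\min\{g_j,\lambda-10\})-W$. We use \eqref{eq: sizeT}, Lemma~\ref{lem: degrees}(a) for powers truncated at $\pm\log n$, $\|W\|\le3$, and $\frac1n\|W\|_{\rm HS}^2=1+o(1)$. They show that w.o.p.
\be
\tfrac1n\tr\tilde H=O(n^{-1/3}),\qquad\tfrac1n\tr\tilde H^2=2+o(1),\qquad\tfrac1n\tr\tilde H^6\le C.
\ee
The eigenvalues $t$ of $\tilde H$ are at most $\lambda-7$. For such $t$, distinguishing whether or not $|t|\le\lambda/2$, one checks that
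\be
\frac{\lambda^2}{(\lambda-t)^2}=1+\frac{2t}\lambda+\frac{3t^2}{\lambda^2}+O\Bigl(\frac{|t|^3+t^6}{\lambda^3}\Bigr),\qquad\frac{\lambda^4}{(\lambda-t)^4}\le16+t^4.
\ee
Therefore
\be\label{eq: traces}
\tfrac1n\tr R^2=\lambda^{-2}+(6+o(1))\lambda^{-4},\qquad\tfrac1n\tr R^4\le C\lambda^{-4}.
\ee
The same holds for $R^{[S]}$, which differs from $R$ by a matrix of bounded rank and norm plus a matrix of norm $O(n^{-1/2})$.

(a) For the first quantity in \eqref{eq: four}, compare \eqref{eq: Rxy} for the sets $S$ and $\{x,y\}$. For the other three, apply Hoeffding's inequality to $W_x$. By the Hanson--Wright inequality, $\|R^{[S]}W_x\|^2=\frac1n\tr R^2+\Op(n^{-1/2})$. Hence
\be
\|h_x\|^{-2}=\lambda_x^2-6+o(1)=g_x^2-4+o(1).
\ee

(b) Let $B=R^{[\{x,y\}]}(\lambda)-R^{[\{x,y\}]}(\lambda')$. The resolvent identity, H\"older's inequality for Schatten norms, and \eqref{eq: traces} give $\frac1n\|B\|_{\rm HS}^2\le C|\lambda-\lambda'|^2/\log^2n$. Also $\|BW_x\|^2=\frac1n\|B\|_{\rm HS}^2+\Op(n^{-1/2})$. The difference to be estimated equals $\langle BW_x,\xi_y\rangle$. By Hoeffding's inequality with a large $C$, w.h.p.\ its absolute value is at most $C\sqrt{\log n}\,\|BW_x\|$ for all $x,y$ and all $\lambda,\lambda'$ in a grid of mesh $1/n$. This implies (b).

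(c) Fix $S=\{x,y\}$. We have $\PPP(x\in U)\le n^{2\varepsilon-1+o(1)}$. Condition on row $x$ of $A$ and on the graph on $S^c$; these determine $h_x$. If $x\in U$ and the estimates of (a) hold, then $\|h_x\|^{-1}\ge\sqrt{\log n}$, and we can apply \eqref{eq: two} to $\xi_y$ with the directions of $\one$ and $h_x$. We obtain
\be
\PPP\bigl(x,y\in U,\ Z_{xy}>\tfrac12\sqrt{q/p}\bigr)\le n^{4\varepsilon-2-q/(8p)+o(1)}=o(n^{-2}).
\ee
A union bound completes the proof.
\end{proof}

\subsection{The Top Eigenvectors}

\begin{prop}\label{prop: top}
W.h.p.\ the following holds. Every eigenvalue $\lambda>t_\varepsilon$ of $H$ is simple. If it is the $k$-th largest one, then its unit eigenvector $v$ has the single peak $x=x_k$, we have $g_x\ge t_\varepsilon-1$, and, uniformly in $k$ and $y\ne x$,
\be\label{eq: sign}
(1+o(1))\sqrt n\,(g_x-g_y)\frac{v_y}{v_x}=Z_{xy}-\xi_{xy}+o\Bigl(\frac1{\log n}\Bigr).
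\ee
There are at least $n^{\varepsilon/2}$ such eigenvalues.
\end{prop}

\begin{proof}
We work on the event \eqref{eq: U}.

\medskip\noindent\underline{Step 1 (shape)}:
Let $v$ be a unit eigenvector with $\lambda\ge t_\varepsilon-10$. Then $T\subset U$ and $\kappa\le n^{2\varepsilon}$. At most one $x\in T$ satisfies $|g_x-\omega|<\frac12n^{-5\varepsilon}$. By \eqref{eq: resonance}, the other entries of $v_T$ have norm $\Op(n^{-1/2+6\varepsilon})$. On the other hand, \eqref{eq: BS} gives $\|v_T\|\ge1/\log n$. So such an $x$ exists, and
\be\label{eq: single}
|v_x|\ge\frac1{2\log n},\qquad g_x-\omega\prec n^{-1/2+\varepsilon},\qquad\|v_{T\setminus\{x\}}\|_1\prec n^{-1/2+7\varepsilon}.
\ee
In particular, $V_x=b_x-\varrho+\Op(n^{-1/2+\varepsilon})$. For $y\ne x$, \eqref{eq: BS} and Lemma~\ref{lem: R}(a) give
\be
(1-R_{yy}V_y)v_y=R_{xy}V_xv_x+\Op(n^{-1+7\varepsilon}).
\ee
We multiply this by $\sqrt n\,(b_y-\varrho)/v_x$. Since $b_y-V_y=\lambda-g_y$ and $|g_x-g_y|\ge n^{-5\varepsilon}$, \eqref{eq: Rxx} shows that
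\be
(b_y-\varrho)(1-R_{yy}V_y)=\omega-g_y+\Op(n^{-1/2})=(1+o(1))(g_x-g_y).
\ee
By \eqref{eq: Rxy}, the right-hand side becomes $Z_{xy}(\lambda)-\xi_{xy}+\Op(n^{-1/2+7\varepsilon})$. As $x$ is a peak, \eqref{eq: peak} gives $\lambda=\lambda_x+o(1/\sqrt{\log n})$. Now Lemma~\ref{lem: Z}(b) yields \eqref{eq: sign}. In particular $v_y\prec n^{-1/2+5\varepsilon}$ for $y\ne x$, so $x$ is the only peak.

\medskip\noindent\underline{Step 2 (counting)}:
By \eqref{eq: BS} and \eqref{eq: single}, up to errors of norm $o(1)$,
\be
v=V_xv_xRe_x=v_x\bigl(e_x-R^{(x)}W_x\bigr).
\ee
Since $\|R^{(x)}W_x\|\le\frac37$, this implies $v_x^2>\frac12$. So orthogonal eigenvectors with eigenvalues at least $t_\varepsilon-10$ have different peaks. The peak is determined by $\lambda$. Hence these eigenvalues are simple, and there are at most $|U|$ of them.

Conversely, let $g_x\ge t_\varepsilon-1$. Since $\|(H-g_x)e_x\|\le3$, the spectral measure of $e_x$ gives weight at least $\frac34$ to $[g_x-6,g_x+6]$. The eigenvectors in this interval whose peak is not $x$ contribute $\Op(n^{-1+13\varepsilon})$ in total. So $x$ is the peak of one of the eigenvectors of Step 1.

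Finally, $\omega$ is increasing in $\lambda$. By \eqref{eq: U} and \eqref{eq: single}, larger eigenvalues therefore have peaks of larger degree. Since $g_x<\lambda<g_x+1$ by \eqref{eq: peak}, the $k$-th largest eigenvalue has the peak $x_k$ as long as it exceeds $t_\varepsilon$. Moreover, every vertex with $g_x>t_\varepsilon$ yields such an eigenvalue, and there are at least $n^{\varepsilon/2}$ of these by Lemma~\ref{lem: degrees}(c).
\end{proof}

\subsection{A Joint Limit Law}

Fix $K\ge1$. For $k\le K$ define
\begin{gather}
M_k=\max\bigl\{Z_{x_ky}:y\sim x_k,\ y\notin\{x_1,\dots,x_K\}\bigr\},\\
\Gamma_k^{(n)}=n\Psi(g_{x_k}),\qquad E_k^{(n)}=pn\Psi(s_{x_k}M_k).
\end{gather}
W.h.p.\ these quantities are well defined and the $K+1$ largest degrees are distinct.

\begin{prop}\label{prop: poisson}
The families $(\Gamma_k^{(n)})_{k\le K}$, $(A_{x_kx_l})_{k<l\le K}$, and $(E_k^{(n)})_{k\le K}$ converge jointly in distribution to three independent families: the Poisson points $(\Gamma_k)_{k\le K}$, independent Bernoulli variables of mean $p_*$, and independent exponential variables $E_k$ of mean 1.
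\end{prop}

\begin{proof}
By symmetry, it suffices to compute probabilities on the event that the vertices $1,\dots,K$ have the $K$ strictly largest degrees, in this order, and to multiply by $n(n-1)\cdots(n-K+1)$.

\medskip\noindent\underline{Step 1 (the first $K$ rows)}:
Put $\gamma_k=n\Psi(g_k)$ for $k\le K$. The variables $\sum_{j>K}W_{kj}$ are independent of each other and of the edges inside $[K]$, and they differ from the $g_k$ by $O(n^{-1/2})$. Consider the joint law of $(\gamma_k)_{k\le K}$ and $(A_{kl})_{k<l\le K}$, multiplied by $n^K$. By \eqref{eq: cramer}, it converges vaguely to the product of Lebesgue measure on $(0,\infty)^K$ with the law of independent Bernoulli variables of mean $p_*$.

\medskip\noindent\underline{Step 2 (the other rows)}:
Condition on the first $K$ rows of $A$, with $(\gamma_k)$ in a fixed compact subset of $\{0<\gamma_1<\dots<\gamma_K\}$, and write $\PPP'$ for the conditional probability. Fix $\zeta_1,\dots,\zeta_K>0$, and define $\tau_k$ by $pn\Psi(s_k\tau_k)=\zeta_k$. For $y>K$ let
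\be
B_y=\{g_y\ge g_K\}\cup\bigcup_{k\le K:\,k\sim y}\{Z_{ky}>\tau_k\},\qquad\pi_y=\frac1n\Bigl(\gamma_K+\sum_{k\le K}\frac{A_{ky}\zeta_k}p\Bigr).
\ee
No $B_y$ occurs if and only if $1,\dots,K$ have the strictly largest degrees and $E_k^{(n)}\ge\zeta_k$ for all $k$.

We claim that, for each fixed $\ell$ and uniformly in distinct $y_1,\dots,y_\ell>K$,
\be\label{eq: factor}
\PPP'(B_{y_1}\cap\dots\cap B_{y_\ell})=(1+o(1))\,\pi_{y_1}\cdots\pi_{y_\ell},
\ee
except for a set of first $K$ rows that has probability $o(n^{-K})$. Take $S=[K]\cup\{y_1,\dots,y_\ell\}$. The estimates of Lemma~\ref{lem: Z}(a) hold w.o.p. By Markov's inequality, outside such an exceptional set of rows they fail with $\PPP'$-probability $o(n^{-\ell})$.

Condition further on the graph on $S^c$. Then $h_1,\dots,h_K$ are fixed, and the vectors $\xi_{y_1},\dots,\xi_{y_\ell}\in\RRR^{S^c}$ are independent. Up to shifts of the thresholds by $n^{-1/3}$, each $B_y$ is the union of the events
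\be
\{n^{-1/2}\langle\one,\xi_y\rangle>g_K\}\qquad\text{and}\qquad\{\langle h_k,\xi_y\rangle>\tau_k\}\ \text{ for }k\sim y.
\ee
We have $\tau_k/\|h_k\|=s_k\tau_k(1+o(1/\log n))$. So by \eqref{eq: cramer}, these events have the probabilities $(1+o(1))\gamma_K/n$ and $(1+o(1))\zeta_k/(pn)$, with or without the shifts. By \eqref{eq: two}, their pairwise intersections have probability at most $n^{-2+o(1)}$. This proves \eqref{eq: factor}.

The vertices $1,\dots,K$ have degree $(1+o(1))np$, so $\sum_y\pi_y=\gamma_K+\sum_k\zeta_k+o(1)$. From \eqref{eq: factor} and the Bonferroni inequalities,
\be
\PPP'(\text{no }B_y\text{ occurs})=e^{-\gamma_K}\prod_{k\le K}e^{-\zeta_k}+o(1).
\ee
The same proof applies if some $\zeta_k$ are 0 and the corresponding events are omitted. The function $e^{-\gamma_K}$ on $\{0<\gamma_1<\dots<\gamma_K\}$ is the density of $(\Gamma_1,\dots,\Gamma_K)$. Integrating against the measure of Step 1 gives the asserted limit. It has total mass 1, so the restriction to compact sets loses nothing.
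\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Corollary~\ref{cor: reduction} and Proposition~\ref{prop: middle}, w.h.p.\ all eigenvectors $v\perp\one$ of $H$ with $\lambda\le t_\varepsilon$ have two nodal domains. The remaining ones are described by Proposition~\ref{prop: top}. Call a vertex a \emph{local maximum} if it has no neighbor of larger degree, and recall that $\xi_{xy}=\sqrt{q/p}$ for $y\sim x$.

\medskip\noindent\underline{Step 1 (peaks that are not local maxima)}:
Let $x=x_k$ be the peak of an eigenvector with $\lambda>t_\varepsilon$, and let $y\in U$ be a neighbor of $x$. By Lemma~\ref{lem: Z}(c), the right-hand side of \eqref{eq: sign} is negative. Hence
\be\label{eq: inU}
v_xv_y>0\ \text{ if }g_y>g_x,\qquad v_xv_y<0\ \text{ if }g_y<g_x.
\ee
In particular, if $x_k$ is not a local maximum, then it is attached and $v$ has two nodal domains.

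\medskip\noindent\underline{Step 2 (there are few local maxima)}:
W.h.p.\ no vertex $x$ with $g_x<t_\varepsilon-1$ is a local maximum. Indeed, the set $\{y:g_y^{[x]}>t_\varepsilon\}$ is independent of row $x$. By Lemma~\ref{lem: degrees}(c), w.h.p.\ it has at least $n^{\varepsilon/2}$ elements for every $x$. A set of this size contains no neighbor of $x$ with probability at most $q^{n^{\varepsilon/2}}$.

For distinct vertices $i_1,\dots,i_k$, let $\mathcal F(i_1,\dots,i_k)$ be the event that they have the $k$ strictly largest degrees, in this order, however the edges among them are changed. This event is independent of those edges, and different $k$-tuples give disjoint events. If \eqref{eq: U} holds and $g_{x_k}\ge t_\varepsilon-1$, then $\mathcal F(x_1,\dots,x_k)$ occurs, because such changes move each $g_j$ by $O(n^{3\varepsilon-1/2})=o(n^{-5\varepsilon})$.

Consequently, the probability that \eqref{eq: U} holds, $g_{x_k}\ge t_\varepsilon-1$, and $x_k$ is a local maximum is at most $q^{k-1}$. For every fixed $K$ we obtain
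\be\label{eq: tight}
\PPP(\text{some $x_k$ with $k>K$ is a local maximum})\le q^K/p+o(1).
\ee

\medskip\noindent\underline{Step 3 (the first $K$ eigenvectors)}:
As $s\to\infty$, $\Psi(s+u/s)/\Psi(s)\to e^{-u}$ locally uniformly in $u$. This gives $n\Psi(s_{x_k})=(e^2+o(1))\Gamma_k^{(n)}$. Since $s_{x_k}^2/(2\log n)\to1$ in probability, Proposition~\ref{prop: poisson} then implies
\be\label{eq: Mk}
2(M_k-1)\log n\ \longrightarrow\ \log\frac{p_*e^2\Gamma_k}{E_k}
\ee
in distribution, jointly for $k\le K$ and jointly with the edges among $x_1,\dots,x_K$. By Assumption~\ref{asm: p},
\be\label{eq: threshold}
2\bigl(\sqrt{q/p}-1\bigr)\log n\to-4\theta.
\ee
The limit in \eqref{eq: Mk} is finite and has no atoms. So w.h.p.\ $|M_k-\sqrt{q/p}|$ exceeds the error $o(1/\log n)$ in \eqref{eq: sign} for all $k\le K$.

Let $x_k$ with $k\le K$ be a local maximum. By \eqref{eq: sign} and \eqref{eq: inU}, it is attached if $M_k>\sqrt{q/p}$ and isolated if $M_k<\sqrt{q/p}$. By Corollary~\ref{cor: reduction}, its eigenvector has two nodal domains in the first case and three in the second. Since $K$ in \eqref{eq: tight} is arbitrary, this proves (a).

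By \eqref{eq: Mk} and \eqref{eq: threshold}, the condition $M_k<\sqrt{q/p}$ becomes $E_k>\beta\Gamma_k$ in the limit; here we use that $p_*=\frac12$ if $\theta$ is finite. Given the Poisson points, these events are independent and have the probabilities $e^{-\beta\Gamma_k}$. The vertex $x_k$ is a local maximum if and only if it is adjacent to none of $x_1,\dots,x_{k-1}$. For different $k$, these conditions involve disjoint sets of edges. In the limit they are independent of each other and of all $\Gamma_l$ and $E_l$, and they have the probabilities $(1-p_*)^{k-1}$. So $\mathcal K_n\cap[K]$ converges in distribution to $\mathcal K\cap[K]$. With \eqref{eq: tight}, this proves (b).

If $\theta=-\infty$, then w.h.p.\ $M_k<\sqrt{q/p}$ for all $k\le K$. With Step 1 and \eqref{eq: tight}, this proves (c).
\end{proof}

\appendix

\section{Appendix - The Degree Sequence}\label{app: degrees}

\begin{proof}[Proof of Lemma~\ref{lem: degrees}]
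(a) The first claim follows from Hoeffding's inequality. Changing one edge changes $\frac1n\sum_j\phi(g_j)$ by $O(n^{-3/2}\,{\rm Lip}(\phi))$. By the bounded differences inequality, this average deviates from its mean by $\Op(n^{-1/2}\,{\rm Lip}(\phi))$. The mean differs from $\int\phi\varphi$ by $O(n^{-1/2}\,{\rm Lip}(\phi))$, by the Berry--Esseen theorem in Wasserstein distance \cite[Chapter 4]{CGS}.

(b) By (a), we may assume $t\le\log n$. Fix $\ell$ distinct vertices. Ignoring the edges among them makes their degrees independent binomial variables and shifts their values of $g$ by $O(\ell n^{-1/2})$. By Stirling's formula, such a binomial variable takes a value at standardized position $u$, with $|u|\le2\log n$, with probability at most
\be\label{eq: stirling}
Cn^{-1/2}e^{-u^2/2}.
\ee
So the $\ell$-th factorial moment of $\#\{j:t\le g_j\le t+\delta\}$ is at most $(C_\ell\,\delta ne^{-t^2/2})^\ell$. Markov's inequality with large $\ell$ proves the first bound. It holds for all $t$ and $\delta$ at once, because there are only $O(n^2)$ intervals of possible degrees. The second bound follows by summing over unit intervals.

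(c) Let $N_t=\#\{j:g_j>t\}$. By \eqref{eq: cramer}, $\EEE N_t=(1+o(1))n\Psi(t)$. Given $A_{ij}$, the events $\{g_i>t\}$ and $\{g_j>t\}$ are independent. Changing $A_{ij}$ changes each of their conditional probabilities by one point mass \eqref{eq: stirling}. Hence
\be
{\rm Var}\,N_t\le\EEE N_t+Cne^{-t^2}.
\ee
By Chebyshev's inequality, w.h.p.\ $N_t\ge\frac12\EEE N_t$ for all $O(\sqrt{\log n})$ integers $t\in[0,t_\alpha+1]$. Rounding $t$ up to an integer costs a factor $n^{o(1)}$.

(d) We use the argument for (b) with $\ell=2$. It shows that the expected number of pairs with $g_i,g_j\in(t_{2\varepsilon},\log n]$ and $|g_i-g_j|<n^{-5\varepsilon}$ is at most $Cn^{2-5\varepsilon}e^{-t_{2\varepsilon}^2}=Cn^{-\varepsilon}$.
\end{proof}

\end{document}
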